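\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=3pt,topsep=3pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Single hypergraphs do not jump]{Hypergraph Tur\'an densities: \\ single hypergraphs do not jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl and R\"odl disproved the jumping constant conjecture of Erd\H{o}s by showing that the Tur\'an densities of families of $r$-uniform hypergraphs are not well-ordered. We show that, for every $r\ge 3$, this remains true when only one hypergraph is forbidden. In fact, the Tur\'an densities of single $r$-uniform hypergraphs are dense in an interval of the form $[1-\delta_r,1]$.
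\end{abstract}

\maketitle

\section{Introduction}

Which real numbers can be the answer to a Tur\'an problem? For graphs there is a short list: by the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ES,ESi}, the possible densities are $0,\frac12,\frac23,\frac34,\ldots$, whether one forbids one graph or many. For hypergraphs the answer is far more complicated, and much of what is known about it depends on being allowed to forbid many hypergraphs at once.

We first fix some terminology. An \emph{$r$-graph} is an $r$-uniform hypergraph. Given a family $\mathcal F$ of $r$-graphs, let $\operatorname{ex}(n,\mathcal F)$ be the largest number of edges in an $n$-vertex $r$-graph containing no member of $\mathcal F$. The \emph{Tur\'an density} of $\mathcal F$ is
\[
\pi(\mathcal F):=\lim_{n\to\infty}\operatorname{ex}(n,\mathcal F)\Big/\binom nr .
\]
We write $\pi(F)$ for $\pi(\{F\})$. Let $\Pi^{(r)}_\infty$ be the set of Tur\'an densities of all families of $r$-graphs, and let
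\[
\Pi^{(r)}:=\{\pi(F): F\text{ is a finite $r$-graph with at least one edge}\}.
\]

The jumping constant conjecture of Erd\H{o}s asserted that $\Pi^{(r)}_\infty$ contains no infinite strictly decreasing sequence. Frankl and R\"odl~\cite{FR} refuted it in 1984 for all $r\ge3$, and Frankl, Peng, R\"odl and Talbot~\cite{FPRT} later asked whether $\Pi^{(r)}_\infty$ contains a whole interval ending at $1$. This paper concerns the same two questions in the classical setting of one forbidden hypergraph.

\begin{qn}\label{qn:main}
Let $r\ge3$. Does $\Pi^{(r)}$ contain an infinite strictly decreasing sequence? Is it dense in an interval ending at $1$?
\end{qn}

We briefly review what is known, starting with families. Pikhurko~\cite{Pik} proved that $\Pi^{(r)}_\infty$ is closed and, for $r\ge3$, uncountable. Liu and Pikhurko~\cite{LP} recently answered the question of Frankl, Peng, R\"odl and Talbot in the affirmative. For $r=3$, Liu and Mubayi~\cite{LM} showed that $4/9$ is a limit from above of points of $\Pi^{(3)}_\infty$, and Li and Liu~\cite{LL} proved that $[4/9,1]\subseteq\Pi^{(3)}_\infty$. In the other direction, Baber and Talbot~\cite{BT} found two gaps in $\Pi^{(3)}_\infty$ above $2/9$.

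These results do not carry over directly to $\Pi^{(r)}$. As Balogh~\cite{Bal} showed, the density of a finite family can be smaller than the density of each of its members. It was only recently that Conlon and Sch\"ulke proved that $\Pi^{(r)}$ has an accumulation point in $[0,1)$~\cite{CS1}, and then that it has infinitely many~\cite{CS2}. Their sequences approach their limits from below. Ai, Ding, Liu and Yang~\cite{ADLY} introduced operations, called tree suspensions, which produce new elements of $\Pi^{(r)}$ from known ones. We are not aware of a published answer to either part of Question~\ref{qn:main}.

Our main result answers both parts in every uniformity, including $r=3$.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is $\delta_r>0$ such that $\Pi^{(r)}$ is dense in $[1-\delta_r,1]$. In particular, every $\alpha\in[1-\delta_r,1)$ is the limit of a strictly decreasing sequence of Tur\'an densities of single $r$-graphs.
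\end{thm}

The proof starts from the idea with which Gruslys, Letzter and Morrison~\cite{GLM} disproved the Frankl--F\"uredi conjecture. In an optimal weighting all vertices have the same weighted degree, and near a large clique this determines the weights very accurately. What is left of the Lagrangian is a lower-order term, governed by a smaller hypergraph placed among the non-edges. In~\cite{GLM} this term is a sum of squared degrees, and so the behaviour of that parameter is passed on to the Lagrangian. Here the lower-order term is the Lagrangian of a hypergraph placed inside the parts of a blown-up clique.

To state this precisely we need three definitions. A \emph{weighting} of a finite or countable $r$-graph $G$ is a finitely supported function $w:V(G)\to[0,1]$ with sum $1$. The \emph{Lagrangian} of $G$, which we normalise to be a density, is
\[
\lambda(G):=\sup_w\ r!\sum_{e\in G}\prod_{v\in e}w(v).
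\]
We write $F\to G$ if there is a \emph{homomorphism} from $F$ to $G$, that is, a map of vertices which takes edges to edges. Let $K_q$ be the complete $r$-graph on $[q]$. The product $G\times K_q$ has vertex set $V(G)\times[q]$, and its edges are the sets $\{(v_1,i_1),\ldots,(v_r,i_r)\}$ such that $\{v_1,\ldots,v_r\}\in G$ and the \emph{colours} $i_1,\ldots,i_r$ are distinct. We call a finite or countable $r$-graph $X$ \emph{$q$-stable} if, for every finite $r$-graph $G$,
\[
G\times K_q\to X\quad\text{implies}\quad G\to X.
\]
This is a weak form of multiplicativity, a notion studied in connection with Hedetniemi's conjecture (see~\cite{HHMN}).

\begin{thm}\label{thm:transfer}
Let $r\ge3$ and $q\ge r+2$, and let $m$ be sufficiently large in terms of $r$ and $q$. Let $X$ be a $q$-stable $r$-graph with $\frac12\le\lambda(X)<1$. Then for every $\eps>0$ there is a finite $r$-graph $F$ with
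\[
0\le\pi(F)-\lambda(K_m)-\frac{\lambda(X)}{m^{r-1}}\le\eps .
\]
\end{thm}

It is essential that $m$ depends neither on $X$ nor on $\eps$. For the same reason, we need many examples that are stable with one fixed value of $q$.

\begin{thm}\label{thm:stable}
For every $r\ge3$ there are $q\ge r+2$ and an interval of positive length in $(\frac12,1)$ in which the Lagrangians of $q$-stable $r$-graphs are dense.
\end{thm}

Section~\ref{sec:sketch} outlines the arguments, and Section~\ref{sec:prelims} collects the standard tools that we use. In Section~\ref{sec:structure} we describe the hypergraphs whose Lagrangian is slightly larger than that of a clique. We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and Theorem~\ref{thm:stable} in Section~\ref{sec:stable}, and we deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:conclusion} contains some final remarks.

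\section{Proof sketches}\label{sec:sketch}

We now describe the three main steps informally.

\subsection{Hypergraphs just above a clique}
The model hypergraph is $K_m[X]$, which consists of $m$ disjoint copies of $X$ together with all $r$-sets that meet each copy at most once. In it, the pairs of vertices are of two kinds, and no edge contains pairs of both kinds.

Every $r$-graph $G$ has a similar division: call two pairs equivalent if they are joined by a chain of edges, each sharing a pair with the next. When $\lambda(G)$ is close to $1$, one class $R$ contains almost all pairs. Suppose that $\lambda(G)>\lambda(K_m)+c/m^{r-1}$ and that the graph $R$ has no clique of size $m+1$. The equal-degree condition shows that every vertex misses weight at most $\frac1m+\frac1{3m^2}$ in $R$. This is just enough to make $R$ an $m$-partite graph. The excess over $\lambda(K_m)$ must then come from a hypergraph of Lagrangian larger than $c$ inside one of the parts (see Theorem~\ref{thm:structure}).

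\subsection{From many forbidden hypergraphs to one}
Up to an error of $\eps$, there are finitely many reasons $H_1,\ldots,H_s$ for a Lagrangian to exceed $\lambda(X)$. We attach the hypergraphs $H_j\times K_q$ to a graph that just fails to be $m$-colourable. A homomorphism to $K_m[X]$ would have to send one of them into a copy of $X$, which stability forbids. On the other hand, a clique of size $m+1$ in $R$, or a single $H_j$ inside a part, gives enough room for the whole construction.

\subsection{Finding an interval}
We place an expander in the link of one part of a nearly complete $3$-graph. This raises the Lagrangian by about $\gamma/t$, where $t$ is the order of the expander and $\gamma>0$ is a constant. Nesting such hypergraphs inside one another fills an interval. This plan is due to Liu and Pikhurko~\cite{LP}, and the insertion of a sparse structure goes back to Frankl and R\"odl~\cite{FR}. Our task is to carry it out with hypergraphs that are all $q$-stable for one $q$. Finally, two suspension operations, one which stretches intervals and one which moves them in short steps, turn any interval into one that ends at $1$.

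\section{Preliminaries}\label{sec:prelims}

Given a weighting $w$, a \emph{sample} is a random vertex chosen according to $w$. Different samples are always independent. Thus $\lambda(G)$ is the supremum over $w$ of the probability that $r$ samples form an edge, and $w$ is \emph{maximal} if it attains this supremum. For a set of vertices $W$ we write $w(W)$ for its total weight. Note that $G\to H$ implies $\lambda(G)\le\lambda(H)$. We put
\[
\kappa_k(m):=\frac{m(m-1)\cdots(m-k+1)}{m^k},
\]
so that $\lambda(K_m)=\kappa_r(m)$ by Maclaurin's inequality. The $k$-th elementary symmetric polynomial is denoted by $e_k$.

\begin{lem}[Frankl and R\"odl~\cite{FR}]\label{lem:FR}
Let $r\ge2$ and let $G$ be a finite $r$-graph.
\begin{enumerate}
\item If $w$ is a maximal weighting and $w(v)>0$, then $v$ and $r-1$ samples form an edge with probability $\lambda(G)$.
\item Some subgraph of $G$ has the same Lagrangian as $G$ and has every two of its vertices in a common edge.
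\end{enumerate}
\end{lem}

Applying (ii) to the $k$-graph formed by the $k$-cliques of a graph gives the following.

\begin{cor}\label{cor:zykov}
Let $2\le k\le m$. In a weighted finite graph with no clique of size $m+1$, the probability that $k$ samples form a clique of size $k$ is at most $\kappa_k(m)$.
\end{cor}

We use the standard description of Tur\'an densities in terms of Lagrangians (see~\cite{Kee}):
\begin{equation}\label{eq:pi}
\pi(F)=\sup\{\lambda(G): G\text{ is a finite $r$-graph and }F\not\to G\}.
\end{equation}

\begin{lem}\label{lem:sample}
If $\lambda(G)>\beta+\eps$ and $n\ge\binom r2/\eps$, then $G$ has a subgraph with at most $n$ vertices whose Lagrangian exceeds $\beta$.
\end{lem}

\begin{proof}
Fix a weighting under which the probability of an edge exceeds $\beta+\eps$. Take $n$ samples, and weight each vertex by the proportion of samples equal to it. Among $r$ random indices from $[n]$, two coincide with probability at most $\binom r2/n\le\eps$. So the expected probability of an edge under the new weighting exceeds $\beta$.
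\end{proof}

We also need two results about graphs. The first is stated in weighted form, which follows from the usual form by approximating the weights by rationals and blowing up. Throughout, a vertex counts as one of its own non-neighbours.

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}]\label{thm:AES}
Let $m\ge2$, and let $R$ be a finite graph with no clique of size $m+1$, equipped with a positive weighting. If the non-neighbours of every vertex have total weight less than $3/(3m-1)$, then $R$ is $m$-colourable.
\end{thm}

\begin{thm}[Friedman~\cite{Fri}]\label{thm:friedman}
Let $d\ge4$ be even and let $\theta>2\sqrt{d-1}$. For every sufficiently large $t$ there is a $d$-regular graph on $t$ vertices whose second largest adjacency eigenvalue is at most $\theta$.
\end{thm}

Finally, given $r$-graphs $X_1,\ldots,X_k$, let $K_k[X_1,\ldots,X_k]$ be their disjoint union together with all $r$-sets that meet each $X_i$ at most once. We call the $X_i$ its \emph{parts}, and write $K_k[X]$ if they are all copies of $X$. A set of vertices is \emph{internal} if it lies within one part. For $r\ge3$ we will often use the fact that, in any edge of $K_k[X_1,\ldots,X_k]$, either all pairs are internal or none are. Clearly
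\begin{equation}\label{eq:subst}
\lambda(K_k[X_1,\ldots,X_k])=\max_x\Big(r!\,e_r(x)+\sum_{i=1}^k\lambda(X_i)x_i^r\Big),
\end{equation}
where $x$ ranges over the probability vectors in $\R^k$.

\section{Hypergraphs just above a clique}\label{sec:structure}

Let $G$ be an $r$-graph. Consider the equivalence relation on pairs of vertices that is generated by declaring two pairs equivalent when they lie in a common edge. We call its equivalence classes the \emph{pair classes} of $G$, and view each of them as a graph on $V(G)$. If $R$ is a pair class, then every edge of $G$ is either a clique or an independent set of $R$. This section is devoted to the following structural result.

\begin{thm}\label{thm:structure}
Let $r\ge3$ and $q\ge r+2$, let $m$ be sufficiently large in terms of $r$ and $q$, and let $\frac12\le c\le1$. Let $G$ be a finite $r$-graph with $\lambda(G)>\kappa_r(m)+c/m^{r-1}$. Then $G$ has a pair class $R$ which contains all pairs of some copy of $K_q$ in $G$, and for which one of the following holds.
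\begin{enumerate}[label=\textup{(\Alph*)}]
\item $R$ contains a clique of size $m+1$.
\item $R$ contains a clique of size $m-1$ whose common neighbourhood $W$ in $R$ satisfies $\lambda(G[W])>c$.
\end{enumerate}
\end{thm}

The conclusion is inherited from subgraphs. We may therefore assume that $G$ has a maximal weighting $w$ which is positive everywhere, and we fix $G$ and $w$ for the rest of the section. All implicit constants depend only on $r$ and $q$.

\subsection{Preparation for the proof of Theorem~\ref{thm:structure}}

Given a pair class $R$, let $d(v)$ be the total weight of the non-neighbours of $v$ in $R$. Put
\[
\Delta:=\frac1m+\frac1{3m^2}.
\]

\begin{prop}\label{prop:degrees}
There is a pair class $R$ with the following properties.
\begin{enumerate}
\item $R$ contains all pairs of some copy of $K_q$, and $d(v)=O(1/m)$ for every $v$.
\item If $R$ has no clique of size $m+1$, then $d(v)\le\Delta$ for every $v$.
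\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta:=\binom qr(1-\lambda(G))$, so $\zeta=O(1/m)$. By the union bound, $q$ samples $v_1,\ldots,v_q$ span a copy of $K_q$ with probability at least $1-\zeta$. By Lemma~\ref{lem:FR}(i), this is also true if $v_1$ is a fixed vertex instead of a sample.

All pairs of a copy of $K_q$ are equivalent. Hence the independent random pairs $v_1v_2$ and $v_3v_4$ lie in the same class with probability at least $1-\zeta$. It follows that some class $R$ contains $v_3v_4$ with probability at least $1-\zeta$. Now fix $v_1=v$. With probability at least $1-2\zeta$, the vertices $v_1,\ldots,v_q$ span a copy of $K_q$ and $v_3v_4\in R$, in which case all pairs of this copy are in $R$. Thus $d(v)\le2\zeta$, and (i) follows.

For (ii), write $d:=d(v)$, and assume that $d>1/m$. The neighbourhood of $v$ in $R$ has weight $1-d$ and contains no clique of size $m$. Every edge through $v$ is a clique or an independent set of $R$. So Lemma~\ref{lem:FR}(i) and Corollary~\ref{cor:zykov} give
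\[
\kappa_r(m)+\frac c{m^{r-1}}<\lambda(G)\le(1-d)^{r-1}\kappa_{r-1}(m-1)+d^{r-1}.
\]
Since $\kappa_r(m)=(1-1/m)^{r-1}\kappa_{r-1}(m-1)$ and $d=O(1/m)$, this implies
\begin{equation}\label{eq:degree}
\big(r-1+O(1/m)\big)\Big(d-\frac1m\Big)<d^{r-1}-\frac c{m^{r-1}}.
\end{equation}
The right-hand side is $O(m^{-2})$, so $d=1/m+O(m^{-2})$. Using this, the right-hand side equals $(1-c+O(1/m))m^{1-r}$. As $c\ge\frac12$ and $r\ge3$, inequality \eqref{eq:degree} now yields $d-1/m\le(\frac14+O(1/m))m^{-2}$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $R$ be given by Proposition~\ref{prop:degrees}, and suppose that neither (A) nor (B) holds. As $\Delta<3/(3m-1)$, Theorem~\ref{thm:AES} partitions $V(G)$ into $m$ sets $V_1,\ldots,V_m$ that are independent in $R$. Let $x_i:=w(V_i)$. Then $x_i\le\Delta$, and so
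\[
x_i\ge1-(m-1)\Delta\ge\frac2{3m}.
\]
For $v\in V_i$, let $\mu(v):=d(v)-x_i$ be the weight of the non-neighbours of $v$ outside $V_i$. Let $M:=\sum_vw(v)\mu(v)$. This is the probability that two samples lie in different sets $V_i$ and are not adjacent in $R$.

\begin{claim}\label{cl:transversal}
There is a clique $\{u_1,\ldots,u_m\}$ of $R$ with $u_i\in V_i$ and $\sum_i\mu(u_i)\le2mM$.
\end{claim}

\begin{proof}
Choose the vertices $u_i\in V_i$ independently, with probabilities proportional to $w$. We always have $\sum_i\mu(u_i)\le\sum_i(\Delta-x_i)=\frac1{3m}$. So the expected number of non-adjacent pairs $u_iu_j$ with $i<j$ is at most $\frac12\cdot\frac{3m}2\cdot\frac1{3m}=\frac14$, and we obtain a clique with probability at least $\frac34$. The expectation of $\sum_i\mu(u_i)$ is at most $\frac{3m}2M$. Conditioned on obtaining a clique, it is therefore at most $2mM$.
\end{proof}

\begin{claim}\label{cl:compare}
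$\lambda(G)\le h(x)$, where $h(x):=r!\,e_r(x)+c\sum_ix_i^r$.
\end{claim}

\begin{proof}
Take $r$ samples. We bound the probability that they form an edge by considering three kinds of edges.

An edge that is a clique of $R$ has its vertices in different sets $V_i$. The samples lie in different sets with probability $r!\,e_r(x)$. The probability that they do so while the first two are non-adjacent is at least $M(1-\binom r2\Delta)\ge M/2$. So these edges contribute at most $r!\,e_r(x)-M/2$.

Next, consider edges that are independent in $R$ but do not lie within one set $V_i$. Such an edge has two non-adjacent vertices in different sets, and its other vertices are non-neighbours of the first of these. So these edges contribute at most $\binom r2M\Delta^{r-2}=O(M/m)$.

The remaining edges lie within some $V_i$. Let $W_i$ be the set of vertices of $V_i$ that are adjacent to all $u_j$ with $j\ne i$. As (B) fails, $\lambda(G[W_i])\le c$. Also $\sum_iw(V_i\setminus W_i)\le\sum_j\mu(u_j)\le2mM$. So these edges contribute at most
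\[
\sum_i\Big(cx_i^r+r\,w(V_i\setminus W_i)\,x_i^{r-1}\Big)\le c\sum_ix_i^r+2rm\Delta^{r-1}M=c\sum_ix_i^r+O(M/m).
\]
For large $m$, the term $-M/2$ absorbs both error terms.
\end{proof}

It remains to maximise $h$ over the probability vectors $y\in[0,\Delta]^m$. Suppose that $y_i>y_j$, and let $y'$ be obtained from $y$ by deleting these two coordinates. Then $(r-2)!\,e_{r-2}(y')=1-O(1/m)$, and hence
\[
\frac{\partial h}{\partial y_j}-\frac{\partial h}{\partial y_i}\ge(y_i-y_j)\,r(r-1)\Big((r-2)!\,e_{r-2}(y')-\Delta^{r-2}\Big)>0 .
\]
So the maximum is attained at the uniform vector. By Claim~\ref{cl:compare}, $\lambda(G)\le\kappa_r(m)+c/m^{r-1}$, contrary to our assumption.
\end{proof}

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

Let $c:=\lambda(X)$ and $\beta:=\kappa_r(m)+c/m^{r-1}$. Fix an integer $n\ge\max\{2,\binom r2/\eps\}$ with $\lambda(K_n)>c$. Let $H_1,\ldots,H_s$ list, up to isomorphism, all $r$-graphs with at most $n$ vertices, no isolated vertices, and Lagrangian larger than $c$. By repeating terms, we may assume that $s$ is odd and $s\ge3$. Put $F_j:=H_j\times K_q$. Then
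\begin{equation}\label{eq:Fj}
F_j\to H_j,\qquad F_j\to K_q,\qquad F_j\not\to X,\qquad K_q\not\to X.
\end{equation}
Indeed, the first two maps are projections. The third statement holds because $X$ is $q$-stable and $\lambda(H_j)>\lambda(X)$, and the fourth follows from the second and third.

\subsection{The construction}

We first define a graph $J$. Take vertices $h_1,\ldots,h_s$, with indices read modulo $s$. For every $j$ and every edge $e$ of $F_j$, add a vertex $a_{j,e}$ adjacent to $h_j$ and a vertex $b_{j,e}$ adjacent to $h_{j+1}$. Call the resulting forest $J_0$. We obtain $J$ by adding a clique $C$ of size $m-2$ and joining it completely to $J_0$. The pairs $a_{j,e}b_{j,e}$, which are not edges of $J$, are the \emph{special pairs of type $j$}.

Let $L:=3n^2$. To \emph{tie} a pair $v_0v_1$ to a disjoint pair $v_Lv_{L+1}$ means to add new vertices $v_2,\ldots,v_{L-1}$ and, for each $0\le i<L$, an edge consisting of $v_i,v_{i+1},v_{i+2}$ and $r-3$ further new vertices.

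To construct $F$, start with the disjoint union of the vertex set of $J$, the $r$-graphs $F_1,\ldots,F_s$, and a copy $K^*$ of $K_q$. Tie each edge of $J$ to a pair in $K^*$, and tie each special pair $a_{j,e}b_{j,e}$ to a pair in the edge $e$ of $F_j$. The choice and the ordering of these pairs are arbitrary.

The next lemma shows that ties are flexible within a pair class.

\begin{lem}\label{lem:tie}
Let $G$ have at most $n$ vertices, and let $R$ be a pair class of $G$ that contains all pairs of a copy $K$ of $K_q$. Consider a map from the four end vertices of a tie to $V(G)$. It extends to a homomorphism from the tie to $G$ in each of the following cases.
\begin{enumerate}
\item The first pair is sent to an edge of $R$, and the second to two distinct vertices of $K$.
\item Both pairs are sent to the same ordered pair of distinct vertices in an edge of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
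Say that there is a \emph{step} from $(x,y)$ to $(y,z)$ if $x,y,z$ are distinct and lie in an edge of $G$. We need a walk of exactly $L$ steps between the two given ordered pairs. In case (ii) we cycle through three vertices of the edge, which works as $3$ divides $L$.

For (i), note that from $(x,y)$ we can reach some ordering of any pair in an edge containing $x$ and $y$ in at most two steps. As $R$ has at most $\binom n2$ pairs, we can reach an ordered pair of $K$ in at most $n^2$ steps. At least four steps remain. Within $K$, for any $\ell\ge4$, we can get from any $(x,y)$ to any $(x',y')$ in exactly $\ell$ steps. Indeed, we need a sequence $x,y,z_1,\ldots,z_{\ell-2},x',y'$ in which any three consecutive terms are distinct, and as $q\ge5$ we can choose the $z_i$ greedily.
\end{proof}

\subsection{The Tur\'an density of $F$}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We prove the two bounds in separate claims.

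\begin{claim}\label{cl:lower}
$F\not\to K_m[X]$.
\end{claim}

\begin{proof}
Suppose that there is a homomorphism. The images of two tied pairs are either both internal or both not internal. Similarly, either all pairs in the image of $K^*$ are internal or none are, and the first option is excluded by \eqref{eq:Fj}. So no edge of $J$ is sent to an internal pair, and the parts of $K_m[X]$ define a proper $m$-colouring of $J$.

The clique $C$ uses $m-2$ colours, which leaves two for $J_0$. As $s$ is odd, there is $j$ for which $h_j$ and $h_{j+1}$ have the same colour. Then $a_{j,e}$ and $b_{j,e}$ have the same colour for every $e\in F_j$, and so every edge of $F_j$ is sent to an internal edge. By identifying the $m$ parts we obtain $F_j\to X$, contradicting \eqref{eq:Fj}.
\end{proof}

\begin{claim}\label{cl:upper}
If $G$ has at most $n$ vertices and $\lambda(G)>\beta$, then $F\to G$.
\end{claim}

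\begin{proof}
Apply Theorem~\ref{thm:structure} to obtain a pair class $R$ and a copy $K$ of $K_q$ in $G$. Send $K^*$ to $K$.

Suppose that (A) holds. Using \eqref{eq:Fj}, send every $F_j$ to $K$. Colour the vertices $h_j$, the vertices $a_{j,e}$ and the vertices $b_{j,e}$ with one colour each, and use $m-2$ further colours on $C$. Now identify the colours with the vertices of a clique of size $m+1$ in $R$. All edges of $J$ and all special pairs are sent to edges of $R$, so Lemma~\ref{lem:tie}(i) completes the homomorphism.

Suppose that (B) holds, with clique $Q$ and common neighbourhood $W$. Then $H_j\to G[W]$ for some $j$. Send $F_j$ to $G[W]$, and send every $F_i$ with $i\ne j$ to $K$. Fix $u\in Q$ and $u'\in W$, and map $C$ bijectively to $Q\setminus\{u\}$. Send $h_{j+1},h_{j+2},\ldots,h_{j+s}=h_j$ to $u,u',u,\ldots,u$ in turn, which is possible as $s$ is odd. For $i\ne j$, send each of $a_{i,e}$ and $b_{i,e}$ to the element of $\{u,u'\}$ that is not used by its neighbour in $J_0$. The special pairs of type $i$ are then sent to the edge $uu'$ of $R$.

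Finally, send each special pair of type $j$ to the image of the pair in $F_j$ to which it is tied. This image lies in $W$, while the neighbours of $a_{j,e}$ and $b_{j,e}$ in $J$ are all sent to $Q$. So every edge of $J$ is sent to an edge of $R$. We complete the ties of the special pairs of type $j$ by Lemma~\ref{lem:tie}(ii), and all other ties by Lemma~\ref{lem:tie}(i).
\end{proof}

By Claim~\ref{cl:lower}, \eqref{eq:pi} and \eqref{eq:subst}, we have $\pi(F)\ge\lambda(K_m[X])\ge\beta$. By Lemma~\ref{lem:sample} and Claim~\ref{cl:upper}, we have $F\to G$ whenever $\lambda(G)>\beta+\eps$. So \eqref{eq:pi} gives $\pi(F)\le\beta+\eps$.
\end{proof}

\section{Stable hypergraphs}\label{sec:stable}

In this section we prove Theorem~\ref{thm:stable}. We first show that two operations preserve stability without changing $q$. We then construct a slowly converging sequence of stable hypergraphs and combine its members using these operations.

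\subsection{Operations that preserve stability}

The \emph{cone} over an $(r-1)$-graph $X$ is the $r$-graph obtained by adding one new vertex, the \emph{apex}, to all edges. Its Lagrangian is $(1-1/r)^{r-1}\lambda(X)$.

\begin{lem}\label{lem:operations}
Let $r\ge3$ and $q\ge r+1$.
\begin{enumerate}
\item The cone over a $q$-stable $(r-1)$-graph is $q$-stable.
\item If $X_1,\ldots,X_k$ are $q$-stable $r$-graphs and $q\ge kr$, then $K_k[X_1,\ldots,X_k]$ is $q$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, let $\varphi$ be a homomorphism from $G\times K_q$ to the $r$-graph in question. We may assume that $G$ has no isolated vertices.

For (i), every edge of $G\times K_q$ has exactly one vertex that is sent to the apex. Let $v$ lie in an edge $e$ of $G$, and let $i,j\in[q]$. Giving the other vertices of $e$ distinct colours outside $\{i,j\}$, we see that $\varphi(v,i)$ is the apex if and only if $\varphi(v,j)$ is. So the set $U$ of vertices $v$ with this property meets every edge of $G$ exactly once. The $(r-1)$-graph $G':=\{e\setminus U:e\in G\}$ satisfies $G'\times K_q\to X$, and hence $G'\to X$. Sending $U$ to the apex gives the required homomorphism.

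For (ii), assign to each vertex $v$ of $G$ a part that contains $\varphi(v,i)$ for at least $r$ colours $i$. Let $e\in G$. As $q\ge r+1$, any two injective colourings of $e$ are connected by a sequence of injective colourings in which one vertex is recoloured at a time. The edges of $G\times K_q$ given by consecutive colourings share a pair. So either $\varphi$ sends all of $e\times[q]$ into one part, in which case we call $e$ \emph{inner}, or it sends every edge over $e$ to a set that meets each part at most once.

The vertices of an inner edge are all assigned the same part. The vertices of any other edge $e$ are assigned distinct parts, since we can give each $v\in e$ a different colour $i$ for which $\varphi(v,i)$ lies in the part assigned to $v$. Let $G_j$ consist of the vertices assigned to $X_j$ and the inner edges on them. Then $G_j\times K_q\to X_j$, so $G_j\to X_j$. These maps together form a homomorphism from $G$ to $K_k[X_1,\ldots,X_k]$.
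\end{proof}

\subsection{A slowly converging sequence}

Let $p:=10^5$ and $\theta:=999$, so that $\theta>2\sqrt{2p}$. For large $t$, let $\Gamma_t$ be a $2p$-regular graph on $t$ vertices with second largest eigenvalue at most $\theta$, as given by Theorem~\ref{thm:friedman}. Take disjoint countably infinite \emph{classes} $A_1,\ldots,A_p,B,Z$ with $V(\Gamma_t)\subseteq B$. Let $Y_t$ be the $3$-graph on their union whose edges are all triples except for
\begin{itemize}
\item those that lie within one class, and
\item those of the form $xyz$, where $x,y\in B$, $z\in Z$ and $xy\notin\Gamma_t$.
\end{itemize}

\begin{prop}\label{prop:Ystable}
If $q\ge(p+2)(4p+3)$, then $Y_t$ is $q$-stable.
\end{prop}

\begin{proof}
Let $\varphi$ be a homomorphism from $G\times K_q$ to $Y_t$. Call $v\in V(G)$ \emph{pinned} if some vertex of $\Gamma_t$ equals $\varphi(v,i)$ for at least three colours $i$. In this case let $f(v)$ be such a vertex, and let $S_v$ be the set of these colours. If $v$ is not pinned, choose a class that contains $\varphi(v,i)$ for at least $4p+3$ colours $i$, and let $S_v$ be the set of these colours. Let $f(v)$ be a vertex of this class outside $\Gamma_t$, chosen differently for different $v$. We check that $f$ is a homomorphism.

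Let $v_1v_2v_3\in G$, and choose distinct colours $i_k\in S_{v_k}$. The vertices $\varphi(v_k,i_k)$ form an edge of $Y_t$. Each lies in the same class as $f(v_k)$, and equals $f(v_k)$ if $v_k$ is pinned. So the vertices $f(v_k)$ are distinct and do not lie within one class.

It remains to consider the case where, say, $f(v_1),f(v_2)\in B$ and $f(v_3)\in Z$. For every $i\in S_{v_2}\setminus\{i_1,i_3\}$, the vertex $\varphi(v_2,i)$ is one of the $2p$ neighbours of $\varphi(v_1,i_1)$ in $\Gamma_t$. If $v_2$ were not pinned, there would be at least $4p+1$ such colours, and some neighbour would occur three times, which is impossible. So $v_2$ is pinned, and by symmetry so is $v_1$. Hence $f(v_1)f(v_2)=\varphi(v_1,i_1)\varphi(v_2,i_2)\in\Gamma_t$, as required.
\end{proof}

\begin{prop}\label{prop:Ylag}
There are constants $\alpha_0\in(0,1)$ and $\gamma_0>0$ such that $\lambda(Y_t)=\alpha_0+(\gamma_0+o(1))/t$ as $t\to\infty$.
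\end{prop}

The proof of Proposition~\ref{prop:Ylag} is a direct calculation, which we give in Appendix~\ref{app:calc}.

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Taking cones $r-3$ times over $Y_t$, we obtain $r$-graphs with Lagrangians
\begin{equation}\label{eq:slow}
c_t=\alpha+(\gamma+o(1))/t,
\end{equation}
where $\alpha\in(0,1)$ and $\gamma>0$. Choose $k\ge r$ with $\kappa_r(k)>\max\{\alpha,\frac12\}$, and let $q:=\max\{kr,(p+2)(4p+3)\}$. Let $S$ be the closure of the set of Lagrangians of $q$-stable $r$-graphs. By Proposition~\ref{prop:Ystable} and Lemma~\ref{lem:operations}(i), $S$ contains $c_t$ for all large $t$, and so it contains $\alpha$. A single vertex is $q$-stable, so $0\in S$. Define
\[
\Psi(c,c'):=\max_x\big(r!\,e_r(x)+cx_1^r+c'x_2^r\big),
\]
where $x$ ranges over the probability vectors in $\R^k$. In each variable, $\Psi$ is non-decreasing and $1$-Lipschitz. By \eqref{eq:subst} and Lemma~\ref{lem:operations}(ii), we have $\Psi(c,c')\in S$ whenever $c,c'\in S$.

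Let
\[
\beta_0:=\max_{x:\ x_2<1}\ \frac{r!\,e_r(x)+\alpha x_1^r}{1-x_2^r}.
\]
The numerator is $O((1-x_2)^{r-1})$, so the ratio tends to $0$ as $x_2\to1$, and the maximum is attained at some $x^*$. By permuting the coordinates other than the second, we may assume that $x^*_1>0$. We have $\kappa_r(k)\le\beta_0<1$, where the second inequality holds because $r!\,e_r(x)+\sum_ix_i^r\le1$ and $\alpha<1$. Moreover, $\Psi(\alpha,\beta_0)=\beta_0$, and this value is attained at $x^*$.

For $c'\le\beta_0$ we thus have $0\le\beta_0-\Psi(\alpha,c')\le(x_2^*)^r(\beta_0-c')$. So the iterates of $\Psi(\alpha,\cdot)$ starting from $0$ converge to $\beta_0$, and $\beta_0\in S$.

\begin{claim}\label{cl:step}
There is $\delta>0$ such that every $\beta\in(\beta_0,\beta_0+\delta)$ can be written as $\Psi(c_t,\beta')$, with $c_t\in S$ and $\beta_0\le\beta'\le\frac12(\beta_0+\beta)$.
\end{claim}

\begin{proof}
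Put $g(c):=\Psi(c,\beta_0)$ and $a:=(x_1^*)^r$. Then $g(\alpha)=\beta_0$, and $g(c)\ge\beta_0+a(c-\alpha)$ for $c\ge\alpha$. By \eqref{eq:slow}, we can choose $t_0$ such that for all $t\ge t_0$ we have $c_t\in S$, $\alpha<c_t<\beta_0$ and
\[
|c_{t-1}-c_t|\le\frac{a(c_t-\alpha)}{2k^r}.
\]
Let $\delta:=g(c_{t_0})-\beta_0>0$. Given $\beta\in(\beta_0,\beta_0+\delta)$, let $t>t_0$ be minimal with $g(c_t)\le\beta$. Then $g(c_{t-1})>\beta$, and so
\[
\beta-g(c_t)\le|c_{t-1}-c_t|\le\frac{g(c_t)-\beta_0}{2k^r}\le\frac{\beta-\beta_0}{2k^r}.
\]
As $c_t<\beta_0$, the maximum defining $g(c_t)$ is attained at a vector whose largest coordinate is $x_2$, so that $x_2\ge1/k$. Using this vector,
\[
\Psi\Big(c_t,\frac{\beta_0+\beta}2\Big)\ge g(c_t)+\frac{\beta-\beta_0}{2k^r}\ge\beta\ge\Psi(c_t,\beta_0).
\]
The claim follows from the intermediate value theorem.
\end{proof}

In Claim~\ref{cl:step}, the distance from $\beta$ to $S$ is at most the distance from $\beta'$ to $S$, because $\Psi(c_t,\cdot)$ is $1$-Lipschitz and maps $S$ into $S$. Applying the claim repeatedly and using $\beta_0\in S$, we find that this distance is at most $2^{-j}\delta$ for every $j$. Hence $[\beta_0,\beta_0+\delta]\subseteq S$. As $\frac12<\beta_0<1$, the theorem follows.
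\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Theorems~\ref{thm:transfer} and~\ref{thm:stable} already show that $\Pi^{(r)}$ is dense in some interval. To reach $1$, we use two maps from $[0,1)$ to itself. They are most easily described in the coordinate $\omega(\alpha):=1/(1-\alpha)$. Define $\Phi$ and $\psi$ by
\[
\omega(\Phi(\alpha))^{\frac1{r-1}}=\omega(\alpha)^{\frac1{r-1}}+1
\]
and
\[
\psi(\alpha):=\max_{0\le z\le1}\big((1-z)^r\alpha+rz(1-z)^{r-1}\big)=\Big(\frac{r-1}{r-\alpha}\Big)^{r-1}.
\]
Both maps are continuous and increasing. The next lemma is of the same kind as the tree suspension results of Ai, Ding, Liu and Yang~\cite{ADLY}, to whom the idea is due. We include proofs of the two statements that we need.

\begin{lem}\label{lem:suspension}
If $\alpha\in\Pi^{(r)}$, then $\Phi(\alpha)\in\Pi^{(r)}$ and $\psi(\alpha)\in\Pi^{(r)}$.
\end{lem}

\begin{proof}
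Let $\pi(F)=\alpha$. We use \eqref{eq:pi} throughout. Note that if $F\not\to H$, then $F$ has no homomorphism to any blow-up of $H$.

We start with $\Phi$. Put $u:=\omega(\alpha)^{1/(r-1)}$, so that $1-\alpha=u^{1-r}$ and $1-\Phi(\alpha)=(u+1)^{1-r}$. We construct an $r$-graph $F'$ from disjoint copies $F_\sigma$ of $F$, indexed by sequences $\sigma$ of length at most $r-1$. Start with $F_\emptyset$. Whenever $F_\sigma$ is defined, $\sigma$ has length less than $r-1$ and $v\in V(F_\sigma)$, add a new copy $F_{\sigma v}$. If $\sigma$ has length $r-1$ and $v\in V(F_\sigma)$, make the $r$ terms of $\sigma v$ an edge.

Suppose that $F\not\to H$. To a large blow-up of $H$, add a large set $I$ of new vertices and all $r$-sets that meet both $I$ and its complement. Under a homomorphism from $F'$ to this $r$-graph, every $F_\sigma$ would have a vertex in $I$, and so some edge would be sent into $I$. Hence there is no such homomorphism. Give $I$ total weight $z:=1/(u+1)$, and let $\lambda(H)$ tend to $\alpha$. We obtain $1-\pi(F')\le u^{1-r}(1-z)^r+z^r=(u+1)^{1-r}$.

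Conversely, let $\lambda(G)>\Phi(\alpha)$, and choose $\eta<1/(u+1)$ with $1-\lambda(G)<\eta^{r-1}$. We may assume that $G$ has a positive maximal weighting $w$. Call a sequence of $j\ge1$ vertices \emph{good} if, together with $r-j$ samples, it fails to form an edge with probability less than $\eta^{r-j}$. By Lemma~\ref{lem:FR}(i), all sequences of length $1$ are good, and a good sequence of length $r$ is an edge. Let $\tau$ be empty, or good and of length less than $r$. By Markov's inequality, the set $W$ of vertices $v$ for which $\tau v$ is good has weight at least $1-\eta$. By Lemma~\ref{lem:FR}(i) again, $r$ samples all lie in $W$ and fail to form an edge with probability at most $w(W)(1-\lambda(G))$. Therefore
\[
1-\lambda(G[W])\le\frac{1-\lambda(G)}{w(W)^{r-1}}<\Big(\frac\eta{1-\eta}\Big)^{r-1}<1-\alpha,
\]
and so $F\to G[W]$. We can thus map the copies $F_\sigma$ in order of the length of $\sigma$, keeping the images of all sequences good. This gives $F'\to G$, and so $\pi(F')=\Phi(\alpha)$.

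For $\psi$, take a copy $F_\emptyset$ of $F$, and a disjoint copy $F_v$ for each $v\in V(F_\emptyset)$. For every such $v$ and every $v'\in V(F_v)$, add an edge consisting of $v,v'$ and $r-2$ new vertices. Call the result $F''$.

Suppose that $F\not\to H$. To a large blow-up of $H$, add one vertex $o$ and all $r$-sets containing it. A homomorphism from $F''$ would send some $v\in V(F_\emptyset)$ and some $v'\in V(F_v)$ to $o$, although they lie in a common edge. Hence $\pi(F'')\ge\psi(\alpha)$.

Conversely, let $\lambda(G)>\psi(\alpha)$. By Lemma~\ref{lem:FR}(ii), we may assume that every two vertices of $G$ lie in a common edge. For each vertex $y$ we have $\lambda(G)\le\psi(\lambda(G-y))$, so $\lambda(G-y)>\alpha$ and $F\to G-y$. Map $F_\emptyset$ to $G$, and map each $F_v$ so as to avoid the image of $v$. This extends to a homomorphism from $F''$ to $G$, and so $\pi(F'')=\psi(\alpha)$.
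\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the closure of $\Pi^{(r)}$ in $[0,1)$. Take $q$ from Theorem~\ref{thm:stable}, and fix $m$ as in Theorem~\ref{thm:transfer}. By these two theorems, $P$ contains an interval $[\alpha_1,\alpha_2]$ with $\alpha_1<\alpha_2$. By Lemma~\ref{lem:suspension}, $P$ is closed under $\Phi$ and $\psi$.

Let $u_i:=\omega(\alpha_i)^{1/(r-1)}$. In the coordinate $\omega$, the image of $[\alpha_1,\alpha_2]$ under $\Phi^j$ has length
\[
(u_2+j)^{r-1}-(u_1+j)^{r-1},
\]
which tends to infinity with $j$, as $r\ge3$. So there is $\alpha<1$ such that $P$ contains every $\beta$ with $\omega(\alpha)\le\omega(\beta)\le\omega(\alpha)+1$.

Put $D:=1-\alpha$. By Bernoulli's inequality,
\[
\psi(\alpha)=\Big(1+\frac D{r-1}\Big)^{1-r}\le\frac1{1+D},
\]
which is to say that $\omega(\psi(\alpha))\le\omega(\alpha)+1$. Hence $[\alpha,\psi(\alpha)]\subseteq P$, and so $[\psi^j(\alpha),\psi^{j+1}(\alpha)]\subseteq P$ for every $j\ge0$. Taking $z$ small in the definition of $\psi$ shows that $\psi(\beta)>\beta$ for all $\beta<1$, so $\psi^j(\alpha)\to1$. It follows that $[\alpha,1)\subseteq P$, and we may take $\delta_r:=1-\alpha$.
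\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that, above a threshold depending on $r$, the Tur\'an density of any family of $r$-graphs can be approximated arbitrarily well by that of a single $r$-graph. Our value of $\delta_r$ is very small, and the argument says nothing about lower densities. In particular, we do not know whether $\Pi^{(3)}$ is dense in the interval $[4/9,1]$ of Li and Liu~\cite{LL}, or more generally whether the closure of $\Pi^{(3)}$ contains all of $\Pi^{(3)}_\infty$. By \eqref{eq:pi}, an $r$-graph $F$ with $\pi(F)<\lambda(K_q)$ has a homomorphism to $K_q$. So a natural first step would be to determine which densities can be approached by families all of whose members map to one fixed clique.

\appendix
\section{Proof of Proposition~\ref{prop:Ylag}}\label{app:calc}

\begin{proof}[Proof of Proposition~\ref{prop:Ylag}]
Given a weighting of $Y_t$, let $a_i$, $b$ and $z$ be the weights of $A_i$, $B$ and $Z$, and put $a:=\sum_ia_i$. Let $y$ be the vector of weights on $V(\Gamma_t)$, and let $N$ be the adjacency matrix of $\Gamma_t$. Three samples fail to form an edge in each of the following disjoint cases:
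\begin{itemize}
\item they lie in one class;
\item one lies in $Z$, and the other two are non-adjacent (possibly equal) vertices of $B$;
\item one lies in some $A_i$, and the other two are the same vertex of $\Gamma_t$.
\end{itemize}
In every other case of failure, a vertex outside $\Gamma_t$ is repeated. As the classes are infinite, the probability of this can be made arbitrarily small without changing $a_i$, $b$, $z$ or $y$. It is best to take the $a_i$ equal, and so
\begin{equation}\label{eq:deficit}
1-\lambda(Y_t)=\min\Big(E(a,b,z)+3\big(a\|y\|_2^2-z\,y^{T}Ny\big)\Big),
\end{equation}
where
\[
E(a,b,z):=\frac{a^3}{p^2}+b^3+z^3+3b^2z,
\]
and the minimum is over non-negative $a,b,z,y$ with $a+b+z=1$ and $\|y\|_1\le b$.

We first minimise $E$. For fixed $\sigma=b+z$, the minimum of $b^3+z^3+3b^2z$ is $\frac59\sigma^3$, attained only at $b=\sigma/3$. The function $a^3/p^2+\frac59(1-a)^3$ is strictly convex on $[0,1]$, and its minimum is at the point where $a=\frac{\sqrt5}3p(1-a)$. So $E$ has a unique minimiser $(a^*,b^*,z^*)$. Its coordinates are positive, and
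\[
\theta<\frac{a^*}{z^*}=\frac{\sqrt5}2\,p<2p .
\]
The minimum value $E_0$ satisfies $0<E_0<E(1,0,0)=10^{-10}$.

Taking $y=0$ shows that the minimum in \eqref{eq:deficit} is at most $E_0$. If $a\le\theta z$, then $b+z\ge1/(\theta+1)=10^{-3}$. Since $y^TNy\le b^2$, the expression in \eqref{eq:deficit} is then at least $b^3+z^3\ge\frac14\cdot10^{-9}>E_0$. We may therefore restrict attention to the region $a\ge\theta z$.

Let $\ell:=\|y\|_1$. The eigenvalue bound gives $y^TNy\le2p\ell^2/t+\theta(\|y\|_2^2-\ell^2/t)$. As $\|y\|_2^2\ge\ell^2/t$ and $a\ge\theta z$, we obtain
\[
a\|y\|_2^2-z\,y^TNy\ge(a-\theta z)\Big(\|y\|_2^2-\frac{\ell^2}t\Big)+(a-2pz)\frac{\ell^2}t\ge-\frac{b^2}t\max\{2pz-a,0\}.
\]
Equality holds throughout either for $y=0$ or for the constant vector with $\ell=b$. Hence
\[
1-\lambda(Y_t)=\min_{a\ge\theta z}\Big(E(a,b,z)-\frac{3b^2}t\max\{2pz-a,0\}\Big).
\]
By compactness, the minimisers tend to $(a^*,b^*,z^*)$ as $t\to\infty$. Evaluating at this point gives an upper bound on the minimum, and using $E\ge E_0$ at a minimiser gives a matching lower bound. Thus $1-\lambda(Y_t)=E_0-(\gamma_0+o(1))/t$, where $\gamma_0:=3(b^*)^2(2pz^*-a^*)>0$. The proposition follows with $\alpha_0:=1-E_0$.
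\end{proof}

\end{document}
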